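\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbf C}\newcommand{\Q}{\mathbf Q}\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}\newcommand{\fh}{\mathfrak h}\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\MT}{MT}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Lie}{Lie}

\title{The Hodge conjecture for Galois covers with a moving branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hodge conjecture for all powers of the Prym varieties of sufficiently branched Galois covers of curves, for an arbitrary finite group. The base curve is arbitrary, and a single branch point in very general position suffices. The algebraic cycles come from a formula expressing the determinant of each isotypic part of the motive of a cover through Fermat curves. For unpaired branching we also use the recent theorem on CM abelian varieties.
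\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}
Let $X$ be a smooth projective connected curve over $\C$ and let $G$ be a finite group. Let $Y\to X$ be a connected $G$-cover with branch points $x_1,\dots,x_n$ and local monodromies $g_1,\dots,g_n\in G$. The Jacobian of $Y$ decomposes according to the representations of $G$. The factors attached to complex or quaternionic representations can carry Hodge classes of Weil type, which are not polynomials in divisors and which survive every deformation of the cover. For this reason the Hodge conjecture for the powers of $\Jac(Y)$ requires new cycles even when the cover is very general.

Fix a nonempty subset $I\subset\{1,\dots,n\}$. Keep $X$ and the points $x_i$ with $i\notin I$ fixed, and let the others move. That is, let $(Y_t)_{t\in T}$ be a family of connected $G$-covers of $X$, where $T$ is a smooth connected variety, dominant and generically finite over the configuration space of the moving points. Every cover lies in such a family. When $|I|=1$ it is a Kodaira--Parshin family, and when $|I|=n$ it is a Hurwitz family.

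Call an irreducible complex representation $\rho$ of $G$ \emph{active} if $\rho(g_i)\neq1$ for at least $9|G|^2$ indices $i$, at least one of which lies in $I$. Let $P_t\subset\Jac(Y_t)$ be the sum of the isotypic factors belonging to the active representations.

\begin{thm}\label{thm:main}
For very general $t\in T$, the Hodge conjecture holds for all powers of $P_t$.
\end{thm}

If $X=\PP^1$ and every nontrivial irreducible representation is active, then $P_t=\Jac(Y_t)$. In particular:

\begin{cor}
Let $G$ be a finite simple group and let $n\ge9|G|^2$. Fix any distinct points $x_1,\dots,x_{n-1}\in\PP^1$. For all but countably many $x_n$, the Hodge conjecture holds for all powers of every connected $G$-cover of $\PP^1$ branched exactly at $x_1,\dots,x_n$.
\end{cor}

We say that the branching is \emph{paired} if the branch points can be grouped into pairs whose local monodromies lie in mutually inverse conjugacy classes. In the paired case our proofs use only published results. In general they also use the Hodge conjecture for CM abelian varieties, proved in the preprint \cite{OAI1} (see \cite{Mil}). We apply it only to powers of Jacobians of Fermat curves.

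\subsection{Prior work}
A result of this kind has two ingredients: one must determine the Hodge classes, and one must construct cycles. The table below shows the earlier progress.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem}&\textbf{Abelian $G$}&\textbf{Arbitrary $G$}\\\hline
Monodromy&Looijenga \cite{Loo97}&Large genus \cite{LLS}; mod $\ell$ \cite{Jain}\\\hline
Weil classes&Schoen \cite{Sch}, Patel--Zhang \cite{PZ}&This paper\\\hline
All powers&\cite{XZ} (special cases), \cite{OAI2}&This paper\\\hline
\end{tabular}
\end{center}

\begin{enumerate}
\item \emph{Monodromy.} Landesman--Litt--Sawin \cite{LLS} computed the connected monodromy group for any $G$ when the genus of $X$ is large, including for Kodaira--Parshin families. They conjectured the same answer when the number of branch points is large. For covers of $\PP^1$, Jain \cite{Jain} proved a mod $\ell$ result when $G$ has trivial Schur multiplier.

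\item \emph{Weil classes.} Schoen \cite{Sch} constructed cycles for cyclic covers, and Patel--Zhang \cite{PZ} treated \'etale abelian covers. For abelian varieties of Weil type that need not come from curves, the results of Markman \cite{Mar} and of \cite{OAI3} concern dimension at most eight.

\item \emph{All powers.} The closest earlier result is \cite{OAI2}. It proves the Hodge conjecture for all powers of the Jacobian of a very general \emph{abelian} cover, with any branching, where the base curve and all branch points move.
\end{enumerate}

\subsection{Weil classes on arbitrary covers}
The construction of cycles needs no genericity and no bound on the branching. For a representation $V$ of $G$, put $M(V)=(h^1(Y)\otimes V)^G$. This is a motive with complex coefficients. Let $\LL$ be the Lefschetz motive, and let $F$ be the Jacobian of the Fermat curve of degree $|G|$.

\begin{thm}\label{thm:det}
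For every connected $G$-cover $Y\to X$ and every representation $V$, there is an isomorphism of homological motives
\[
\det M(V)\cong\LL^{k}\otimes F_1\otimes\dots\otimes F_l,
\]
where $k$ is an integer and each $F_j$ is a rank one summand of $h^1(F)$. If the branching is paired, one can take $l=0$.
\end{thm}

\subsection{Applications}
Because one moving point is enough, the exceptional set can be controlled over number fields.

\begin{thm}\label{thm:arith}
Suppose that $|I|=1$ and that the family is defined over a number field $k\subset\C$. Fix $D\ge1$. For all but finitely many $t\in T(\bar k)$ of degree at most $D$ over $k$, the Hodge, Tate and Mumford--Tate conjectures hold for all powers of $P_t$.
\end{thm}

Under a further hypothesis we also obtain Grothendieck's generalized Hodge conjecture. The condition on representations below holds, for example, whenever $|G|$ is odd.

\begin{thm}\label{thm:ghc}
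Suppose that the branching is paired and that no active representation is symplectic. For very general $t$, the generalized Hodge conjecture holds for all powers of $P_t$.
\end{thm}

For an example, let $G=\mathrm{PSL}_2(\mathbf F_7)$ and $X=\PP^1$, with $n$ even and all $g_i$ of order two. The three-dimensional representations of $G$ are not induced from characters. They define ab-elian varieties of Weil type for $\Q(\sqrt{-7})$, of dimension $2n-6$. By Theorem \ref{thm:det} their Weil classes are algebraic for every position of the branch points. Theorem \ref{thm:ghc} applies once $n\ge 9|G|^2$.

\subsection{On the proof}

\subsubsection{Cancellation}
A determinant is an invertible motive. We may therefore enlarge $M(V)$ by auxiliary summands until a known cycle appears, and then cancel the determinants of those summands. We do this twice. First, we glue three-point covers to a branched cyclic cover, which makes it a limit of the \'etale covers treated by Schoen. Second, we use Brauer induction, as in the Langlands--Deligne theory of local constants \cite{Del73}.

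\subsubsection{Disks with trivial boundary monodromy}
When there are many branch points, one can form many disks over whose boundaries the cover splits. This is the block construction of Conway--Parker \cite[Appendix]{FV}. Lifted Dehn twists are a familiar source of monodromy; see \cite{Loo21}. We compute the commutant of the twists around these disks directly on cocycles. The twists have small rank, and this forces the monodromy groups to be classical.

\subsubsection{Scope}
Our monodromy theorem gives only a weak form of the conjecture in \cite{LLS}. Our bound depends on $|G|$, whereas the conjectured bound depends only on the genus and on $\dim\rho$. Some restriction on the branching in Theorem \ref{thm:main} is to be expected: by Belyi's theorem, the case of three branch points contains the Hodge conjecture for all abelian varieties over $\bar\Q$.

\section{Notation}

\subsection{Covers}
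Put $X^\circ=X\setminus\{x_1,\dots,x_n\}$ and $\pi=\pi_1(X^\circ)$. A \emph{geometric system} is a standard set of generators of $\pi$, with meridians $s_i$ and relation $s_1\cdots s_n\prod_j[\alpha_j,\beta_j]=1$. A product of consecutive meridians in a geometric system is the boundary of an embedded disk in $X$.

A representation $V$ of $G$ defines a local system $\cV$ on $X^\circ$. Put $H(V)=(H^1(Y,\C)\otimes V)^G$. This is the subspace of $H^1(\pi,V)$ represented by the cocycles $y$ with $y(s_i)\in(s_i-1)V$ for all $i$. The intersection form puts $H(V)$ and $H(V^\vee)$ in duality. If $\rho$ is nontrivial and irreducible of dimension $r$, then
\begin{equation}\label{eq:dim}
\dim H(\rho)=r(2g(X)-2)+\sum_i(r-\dim\rho^{g_i}).
\end{equation}

\subsection{The group $S$}
Let $\cR$ be a set of irreducible representations which is stable under Galois conjugation. It defines an abelian subvariety $P\subset\Jac(Y)$ with $H^1(P,\C)=\bigoplus_{\rho\in\cR}H(\rho)\otimes\rho^\vee$. Let $S$ be the group of $G$-linear automorphisms of this space which preserve the intersection form and have determinant one on each $H(\rho)$. Thus
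\begin{equation}\label{eq:S}
S=\prod_{\rho\text{ orthogonal}}\mathrm{Sp}(H(\rho))\times\prod_{\rho\text{ symplectic}}\mathrm{SO}(H(\rho))\times\prod_{\{\rho,\rho^\vee\},\ \rho\not\cong\rho^\vee}\mathrm{SL}(H(\rho)).
\end{equation}
This group is connected. We write $\fs$ for its Lie algebra.

\subsection{Motives}
We work in the rigid tensor category of homological motives with complex coefficients generated by curves. It is semisimple and abelian \cite{Lie,Jan}, and it is Tannakian after the usual change of sign in the commutativity constraint. In particular, a nonzero morphism between objects of rank one is an isomorphism. We have $\det(M\oplus M')\cong\det M\otimes\det M'$.

Call a motive \emph{of Fermat type} if it has the form given in Theorem \ref{thm:det}. The dual of a rank one summand of $h^1(F)$ is a Tate twist of another such summand. Hence the motives of Fermat type form a group under tensor product.

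\part{Algebraic cycles}

\section{Determinants of isotypic motives}

\subsection{Cyclic covers}
We start from the following theorem of Schoen \cite{Sch}; see also \cite[Theorem 1.2]{PZ}.

\begin{thm}[Schoen]\label{thm:schoen}
Let $Z\to C$ be a connected \'etale cyclic cover with $g(C)\ge2$, and let $\chi\ne1$ be a faithful character of its group. Then the line $\bigwedge^{2g(C)-2}H^1(Z,\C)_\chi$ in the cohomology of $\Jac(Z)$ lies in the complex span of the algebraic classes.
\end{thm}

Schoen also treats branched cyclic covers. We derive the form that we need from the \'etale case.

\begin{prop}\label{prop:cyclic}
Let $Z\to C$ be a connected cover whose group $\mu$ is cyclic of order dividing $|G|$. Let $\chi$ be a faithful character of $\mu$, and put $M=(h^1(Z)\otimes\chi)^\mu$. Then $\det M$ is of Fermat type. If the branching is paired, it is a power of $\LL$.
\end{prop}

\begin{proof}
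If $\mu$ is trivial, the polarization gives $\det M\cong\LL^{g(C)}$. We may therefore assume $\mu\ne1$, and also $M\neq0$. Write $\mu$ additively.

\emph{Step 1.} The local monodromies are nonzero and have sum zero. Partition the branch points into subsets which are minimal with sum zero. In the paired case, use the pairs. For a subset of size two, glue its two points together. For a subset with monodromies $a_1,\dots,a_e$, where $e\ge3$, put $b_j=a_1+\dots+a_j$. By minimality, $b_j\ne0$ for $j<e$. Take $e-2$ projective lines, and equip the $j$th with a possibly disconnected $\mu$-cover having three branch points, with monodromies
\[
(-b_j,\ -a_{j+1},\ b_{j+1}).
\]
Glue the third point of each line to the first point of the next line. The remaining points have monodromies $-a_1,\dots,-a_e$. Glue them to the corresponding points of $C$.

This produces a stable curve $C_0$. The two monodromies at each node are opposite, so the covers glue equivariantly to a connected balanced admissible cover $Z_0\to C_0$. It is \'etale away from the nodes, and every node of $Z_0$ has nontrivial stabilizer.

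Let $l$ be the number of lines. The $\chi$-part of $h^1$ of the cover of the $j$th line has rank one, and we call it $F_j$. Each component of that cover is dominated by the Fermat curve of degree $|G|$, so $F_j$ is a summand of $h^1(F)$.

\emph{Step 2.} Balanced admissible covers can be smoothed \cite{ACV}. So $Z_0\to C_0$ is the special fiber of a family over a smooth pointed curve $(B,0)$ whose other fibers $Z_b\to C_b$ are connected \'etale $\mu$-covers of smooth curves.

Let $\epsilon\in\Q[\mu]$ be the idempotent belonging to the faithful characters. Every edge of the dual graph of $Z_0$ has nontrivial stabilizer, acting without inversion. Hence $\epsilon$ kills the first homology of this graph. It follows that the $\epsilon$-part of $\Jac(Z_b)$ has good reduction at $0$. It extends to an abelian scheme $\mathcal A\to B$ whose special fiber is equivariantly isogenous to the $\epsilon$-part of the Jacobian of the normalization of $Z_0$. Therefore
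\[
(h^1(\mathcal A_0)\otimes\chi)^\mu\cong M\oplus F_1\oplus\dots\oplus F_l.
\]

\emph{Step 3.} The determinants of the faithful eigenspaces of $H^1(\mathcal A_b)$ span a rational local subsystem of the cohomology of the fibers. By Theorem \ref{thm:schoen}, it consists of algebraic classes for every $b\ne0$. By specialization of cycles, the same holds for $b=0$. We obtain a nonzero morphism, and hence an isomorphism,
\[
\LL^{g(C_b)-1}\longrightarrow\det M\otimes F_1\otimes\dots\otimes F_l.
\]
Cancelling the $F_j$ proves the first assertion. In the paired case, $l=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}
By Brauer's theorem, there are one-dimensional characters $\chi_i,\chi'_j$ of subgroups of $G$ such that
\[
V\oplus\bigoplus_i\Ind\chi_i\cong\bigoplus_j\Ind\chi'_j.
\]
For a character $\chi$ of a subgroup $K$, Frobenius reciprocity gives
\[
M(\Ind_K^G\chi)\cong(h^1(Y/\ker\chi)\otimes\chi)^{K/\ker\chi}.
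\]
The determinant of this motive is of Fermat type by Proposition \ref{prop:cyclic}. Taking determinants in Brauer's relation and cancelling, we find that $\det M(V)$ is of Fermat type.

Suppose that the branching is paired. The fibers of $Y$ over two paired points are then in $G$-equivariant bijection, in such a way that the distinguished generators of corresponding stabilizers are mutually inverse. Hence each cover $Y/\ker\chi\to Y/K$ has paired branching, and all the determinants above are powers of $\LL$. \qed

\subsection{Invariant Hodge classes}
Put $A=0$ if the branching is paired, and $A=F$ otherwise. Let $\cG$ be the Tannaka group of the category generated by $h^1(P)$, $h^1(A)$ and $\LL$. Its invariants are the complex linear combinations of algebraic classes. Let $\cG_A$ be the quotient corresponding to $h^1(A)$ and $\LL$. Let $\MT\subset\cG$ and $\MT_A\subset\cG_A$ be the corresponding complexified Mumford--Tate groups.

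\begin{prop}\label{prop:inv}
The kernel of $\cG\to\cG_A$ is contained in $S$, and $\MT_A=\cG_A$. Every Hodge class on a power of $P$ which is fixed by $S$ is algebraic.
\end{prop}

\begin{proof}
An element of the kernel commutes with $G$ and acts trivially on $\LL$, so it preserves the intersection form. By Theorem \ref{thm:det}, it acts trivially on each $\det H(\rho)$. Hence it lies in $S$.

The reductive groups $\MT_A$ and $\cG_A$ have the same tensor invariants. This is clear if $A=0$, and it is the Hodge conjecture for the powers of the CM abelian variety $F$ otherwise \cite{OAI1}. So the two groups are equal. Since $\MT\to\MT_A$ is surjective, $\cG$ is generated by $\MT$ and a subgroup of $S$. A Hodge class fixed by $S$ is therefore fixed by $\cG$. Finally, a rational class in the complex span of the algebraic classes is algebraic.
\end{proof}

\part{Monodromy}

\section{The commutant of the Dehn twists}

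\subsection{Setup and statement}
From now on $\cR$ is the set of active representations, which we may assume to be nonempty. Put $V=\bigoplus_{\rho\in\cR}\rho$ and $H=H(V)$.

A \emph{disk} will mean a closed embedded disk $\Delta\subset X$ whose boundary $\gamma$ avoids the branch points. Let $m$ be the order of the monodromy along $\gamma$. The product of the Dehn twists about the components of the preimage of $\gamma$ commutes with $G$, and it covers the $m$th power of the twist about $\gamma$. It acts on $H^1(Y,\C)$, and hence on $H$, as $1+N_\Delta$ with $N_\Delta^2=0$. The Picard--Lefschetz formula gives $\langle N_\Delta y,\bar y\rangle=\pm\sum_{\tilde\gamma}|y(\tilde\gamma)|^2$ on $H^1(Y,\C)$, where the sum runs over these components. Thus on $H$ we have
\begin{equation}\label{eq:ker}
\ker N_\Delta=\{y: y(\gamma^m)=0\}.
\end{equation}

Call $\Delta$ \emph{split} if $m=1$. Evaluation on $\gamma$ is then a well-defined linear map $b_\Delta\colon H\to\cV_p$, where $p\in\gamma$ is a base point, and $\ker b_\Delta=\ker N_\Delta$. Call a split disk \emph{full} if $\cV$ has no nonzero flat section on $\Delta\cap X^\circ$.

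Two disjoint split disks $\Delta,\Delta'$ can be joined by a thin band along an embedded arc $\lambda\subset X^\circ$ lying outside them. The result is a split disk whose evaluation map is
\begin{equation}\label{eq:band}
b_\Delta+\lambda\, b_{\Delta'},
\end{equation}
where $\lambda$ also denotes parallel transport along the arc.

\begin{prop}\label{prop:comm}
Every endomorphism of $H$ which commutes with $N_\Delta$ for all split disks $\Delta$ is induced by an element of $\End_G(V)$.
\end{prop}

\subsection{Construction of disks}

\begin{lemma}\label{lem:arc}
Consider a flat bundle on a connected surface, with trivial holonomy along a boundary circle $\gamma'$. Every path from another boundary circle to $\gamma'$ has the same parallel transport as some embedded arc with the same endpoints.
\end{lemma}

\begin{proof}
Cap off $\gamma'$ with a disk. The bundle extends over it. Put the path in general position, and remove its self-crossings one at a time, starting nearest to $\gamma'$, by sliding the crossing strand off the end of the path and across the cap. These moves do not change the parallel transport.
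\end{proof}

Call a conjugacy class $C\subset G$ \emph{frequent} if $g_i\in C$ for at least $9|G|$ indices $i$. Each $\rho\in\cR$ is nontrivial on some frequent class, by the pigeonhole principle. The vectors fixed by a conjugacy class form a subrepresentation. Consequently,
\begin{equation}\label{eq:freq}
\text{no nonzero vector of $V$ is fixed by all the frequent classes.}
\end{equation}
A \emph{block of class $C$} is a disk having a geometric system of $m$ meridians which all map to one element $g\in C$, where $m$ is the order of $g$. Blocks are split.

\begin{lemma}\label{lem:disks}
There is a family of pairwise disjoint disks consisting of four full disks $\Delta_1,\dots,\Delta_4$ and four blocks of each frequent class, such that the complement of the family in $X^\circ$ has monodromy group $G$.
\end{lemma}

\begin{proof}
Start with any geometric system. We split off blocks from the left of its tuple of local monodromies, and call the rest of the tuple the tail.

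Suppose that the tail contains more than $m|C|$ entries from $C$. Then some $g\in C$ occurs at least $m+1$ times. The braid moves $(h,g)\mapsto(g,g^{-1}hg)$ bring these copies to the left of the tail. Split off $m$ of them as a block. One copy remains, so the subgroup generated by the tail is unchanged.

We have $m|C|\le|G|$, because $g$ lies in its own centralizer. So we can extract $8|C|\ge4|C|+4$ disjoint blocks of each frequent class $C$. The tail and the handles still generate $G$. Hence the cover outside the blocks extends to a connected unramified $G$-cover of the surface $\Sigma$ obtained from $X$ by deleting only the points of the tail. In particular, the complement of any finite disjoint union of disks in $\Sigma$ which contains the blocks has monodromy group $G$.

By Lemma \ref{lem:arc}, we can therefore join blocks one at a time by bands with any prescribed $G$-holonomy, avoiding all other blocks and all disks already made. Using $|C|$ blocks of each frequent class $C$, we obtain a split disk whose monodromy group contains every frequent class. It is full by \eqref{eq:freq}. Doing this four times leaves at least four blocks of each frequent class.
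\end{proof}

\begin{lemma}\label{lem:indep}
Let $\Delta,\Delta',\Delta''$ be disjoint split disks, with $\Delta$ and $\Delta''$ full. Then $b_\Delta$ is surjective on $\ker b_{\Delta'}$.
\end{lemma}

\begin{proof}
Choose a geometric system which begins with the meridians of $\Delta$, then those of $\Delta''$, then those of $\Delta'$. If $s_1,\dots,s_e$ are the meridians of $\Delta$, then
\[
y(s_1\cdots s_e)=\sum_is_1\cdots s_{i-1}\,y(s_i).
\]
As the $y(s_i)$ vary in $(s_i-1)V$, this sum ranges over $\sum_i(s_i-1)V$, by induction on $e$. That space is $V$ because $\Delta$ is full. The same holds for $\Delta''$.

Given $v\in V$, choose values on the meridians so that the boundary values on $\Delta$ and $\Delta''$ are $v$ and $-v$. Give all other generators the value zero. The surface relation is satisfied, so this defines the required class in $H$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comm}}
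Let $\phi$ be such an endomorphism. It preserves $\ker b_\Delta$ for every split disk $\Delta$. Use the disks of Lemma \ref{lem:disks}, and write $b_i=b_{\Delta_i}$.

\emph{Step 1.} The map $(b_1,b_2)$ is surjective by Lemma \ref{lem:indep}. Hence $b_i\phi=\Phi_ib_i$ for unique endomorphisms $\Phi_1,\Phi_2$ of the two fibers of $\cV$. By \eqref{eq:band}, $\Phi_1\oplus\Phi_2$ preserves the subspace $\{v_1+\lambda v_2=0\}$ for every embedded arc $\lambda$ joining the two disks. This means that $\Phi_1\lambda=\lambda\Phi_2$.

By Lemma \ref{lem:arc}, the transports $\lambda$ run through a whole coset of the image of $G$. So $\Phi_1$ commutes with $G$. Subtracting the induced endomorphism from $\phi$, we may assume that $b_1\phi=0$. It remains to prove that $\phi=0$.

\emph{Step 2.} Let $\Delta,\Delta',\Delta''$ be as in Lemma \ref{lem:indep}. We claim that $b_\Delta\phi=0$ implies $b_{\Delta'}\phi=0$. Join $\Delta$ and $\Delta'$ by a band, and put $b=b_\Delta+\lambda b_{\Delta'}$. Given $y\in H$, the lemma provides $y'\in\ker b_{\Delta'}$ with $b(y+y')=0$. Since $\phi$ preserves both $\ker b$ and $\ker b_{\Delta'}$, we get
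\[
0=b\,\phi(y+y')=\lambda\, b_{\Delta'}\phi(y).
\]
This proves the claim.

It follows first that $b_i\phi=0$ for all four $i$. It then follows that $b_{\Delta'}\phi=0$ for every split disk $\Delta'$ disjoint from $\Delta_1\cup\Delta_2$, and for every split disk disjoint from $\Delta_3\cup\Delta_4$.

\emph{Step 3.} Let $y$ be a cocycle representing a class in the image of $\phi$, and let $\tilde y\colon\pi\to V\rtimes G$ be the associated homomorphism. Let $U$ be obtained from $X^\circ$ by removing the interiors of $\Delta_1$, of $\Delta_2$, and of two blocks of each frequent class. We show that $y|_U$ is a coboundary.

Let $\delta,\delta'$ be the two removed blocks of class $C$, and put the base point on $\partial\delta$. Let $s_1,\dots,s_m$ and $s'_1,\dots,s_m'$ be their meridians, and let $g$ be the image of the $s_i$ in $G$. Let $\lambda$ be a path in $U$ between the two blocks such that the loops $\lambda s_i'\lambda^{-1}$ also map to $g$. Such paths exist because $U$ has monodromy group $G$. We claim that
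\begin{equation}\label{eq:swap}
\tilde y(s_1)=\tilde y(\lambda s_1'\lambda^{-1}).
\end{equation}

By Step 2, $\tilde y$ is trivial on $\partial\delta'$. Applying Lemma \ref{lem:arc} to the flat $(V\rtimes G)$-bundle on $U$, we may assume that $\lambda$ is embedded. The $2m$ loops $s_i,\lambda s'_i\lambda^{-1}$ then form a geometric system for the band sum. So $s_1\cdots s_m$ and $s_2\cdots s_m\cdot\lambda s_1'\lambda^{-1}$ are the boundaries of split disks disjoint from $\Delta_1\cup\Delta_2$. By Step 2 both are killed by $\tilde y$, and \eqref{eq:swap} follows.

Now let $u\in\ker(\pi_1(U)\to G)$. Comparing \eqref{eq:swap} for $\lambda$ and for $u\lambda$, we see that the translation $\tilde y(u)$ commutes with $\tilde y(s_1)$. Thus $y(u)\in V^g$. The span of all the $y(u)$ is a subrepresentation of $V$, because the kernel is normal and $\pi_1(U)$ surjects onto $G$. So this span is fixed by all of $C$. This holds for every frequent class, and the span is zero by \eqref{eq:freq}. Hence $y|_U$ is inflated from $H^1(G,V)=0$.

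\emph{Step 4.} Define $U'$ in the same way, using $\Delta_3$, $\Delta_4$ and the other two blocks of each class. By the same argument, $y|_{U'}$ is a coboundary. The interiors of $U$ and $U'$ cover $X^\circ$, and $H^0(U\cap U',\cV)=V^G=0$. By the Mayer--Vietoris sequence, the class of $y$ is zero. \qed

\section{The connected monodromy group}

\subsection{Setup and statement}
Let $\Gamma$ be the group of automorphisms of $H^1(P,\C)$ induced by homeomorphisms of $Y$ which commute with $G$ and cover a pure braid on $X$. Let $\Gamma_I$ be the normal subgroup obtained from the braids in which only the points indexed by $I$ move. The monodromy group of our family has finite index in $\Gamma_I$. Likewise, that of the Hurwitz family has finite index in $\Gamma$. A bar denotes Zariski closure.

\begin{thm}\label{thm:mono}
The identity component of $\overline{\Gamma}_I$ is $S$.
\end{thm}

We use two standard facts.
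\begin{enumerate}
\item[(a)] The connected monodromy group of a family of abelian varieties is semisimple. It is a normal subgroup of the Mumford--Tate group of a very general fiber \cite[4.2.9]{Del71}, \cite[\S5]{And}.
\item[(b)] Each simple factor of the complexified Mumford--Tate Lie algebra of an abelian variety is of classical type. Its nontrivial irreducible submodules in $H^1$ are minuscule \cite[\S1.3]{Del79}, \cite[\S3]{Ser}.
\end{enumerate}
By (a), $\Lie\overline\Gamma\subset\fs$. Let $\fh\subset\Lie\overline\Gamma$ be the Lie algebra generated by the $N_\Delta$ for split disks $\Delta$. The group $\Gamma$ permutes these operators by conjugation, so $\fh$ is an ideal. Hence $\fh$ is semisimple, and (b) applies to its simple factors.

\subsection{The individual factors}
By Proposition \ref{prop:comm}, the $\fh$-modules $H(\rho)$ for $\rho\in\cR$ are irreducible and pairwise nonisomorphic. Fix $\rho\in\cR$, and put $r=\dim\rho$ and $d=\dim H(\rho)$. By \eqref{eq:dim},
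\begin{equation}\label{eq:large}
d\ge9|G|^2-2r>\max(4r^2,8).
\end{equation}

\begin{lemma}
The image $\fh_\rho$ of $\fh$ in $\End H(\rho)$ is the corresponding factor of $\fs$.
\end{lemma}

\begin{proof}
By \eqref{eq:ker}, each $N_\Delta$ has rank at most $r$ on $H(\rho)$. Every simple factor of $\fh_\rho$ receives a nonzero component of some $N_\Delta$. The closure of the adjoint orbit of this nilpotent element contains a long root vector of that factor. So in every simple factor, the long root vectors have rank at most $r$.

Suppose that $\fh_\rho$ is a product of two nonzero ideals. Then $H(\rho)=H_1\otimes H_2$. A root vector of either ideal has rank at least the dimension of the other tensor factor. This gives $d\le r^2$, contrary to \eqref{eq:large}. So $\fh_\rho$ is simple.

By (b), $H(\rho)$ is a standard representation, a spin or half-spin representation, or $\bigwedge^j\C^e$ for $\mathfrak{sl}_e$ with $2\le j\le e-2$. In the spin cases a long root vector has rank $d/4$, so $d\le4r$. In the last case it has rank $\binom{e-2}{j-1}\ge e-2$, so
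\[
d=\frac{e(e-1)}{j(e-j)}\binom{e-2}{j-1}\le er\le(r+2)r.
\]
Both bounds contradict \eqref{eq:large}. Therefore $\fh_\rho$ is $\mathfrak{sl}$, $\mathfrak{sp}$ or $\mathfrak{so}$ of $H(\rho)$.

Since $H(\rho)^\vee\cong H(\rho^\vee)$, the module $H(\rho)$ is self-dual exactly when $\rho$ is. In that case its invariant form is the intersection form. This identifies $\fh_\rho$ with the factor in \eqref{eq:S}.
\end{proof}

\subsection{Completion of the proof}
The semisimple algebra $\fh$ surjects onto each simple factor of $\fs$. Suppose that the factors for $\rho$ and $\rho'$ come from the same simple ideal of $\fh$. Their standard representations have dimension greater than $8$, so $H(\rho')$ is isomorphic to $H(\rho)$ or to its dual. This forces $\rho'\in\{\rho,\rho^\vee\}$. We conclude that $\fh=\Lie\overline\Gamma=\fs$.

Since $\Gamma_I$ is normal in $\Gamma$, its Lie algebra is an ideal of $\fs$. It remains to show that this ideal acts nontrivially on each $H(\rho)$.

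Choose $i\in I$ with $\rho(g_i)\ne1$, and let $m$ be the order of $g_i$. By Lemma \ref{lem:disks} there is a full disk $\Delta$, one of the $\Delta_j$, which does not contain $x_i$. Enlarge it to a disk $\Delta^+$ whose only additional branch point is $x_i$. Pushing $x_i$ around $\Delta$ gives the quotient of the Dehn twists about $\partial\Delta^+$ and $\partial\Delta$. Taking the logarithm of a lift of its $m$th power, we find
\[
N_{\Delta^+}-mN_\Delta\in\Lie\overline\Gamma_I.
\]
On $H(\rho)$, the operator $N_\Delta$ has rank $r$ by Lemma \ref{lem:indep}. For $\gamma=\partial\Delta^+$, the vector $y(\gamma^m)$ is fixed by the monodromy of $\gamma$, which is conjugate to $g_i$. So \eqref{eq:ker} shows that $N_{\Delta^+}$ has rank at most $\dim\rho^{g_i}<r$. The difference is therefore nonzero. This proves Theorem \ref{thm:mono}. \qed

\part{The Hodge conjecture}

\section{Proofs of the main results}

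\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:mono} and (a), the Mumford--Tate group of a very general $P_t$ contains $S$. So every Hodge class on a power of $P_t$ is fixed by $S$. It is algebraic by Proposition \ref{prop:inv}. \qed

\subsection{Proof of Theorem \ref{thm:arith}}
Fix a prime $\ell$ and an embedding $\Q_\ell\subset\C$. Consider the $\ell$-adic representation of $\pi_1(T)$ on $H^1(P_t\times A)\oplus\Q_\ell(1)$. By Theorem \ref{thm:mono}, its geometric monodromy has semisimple, hence perfect, Lie algebra. For such a representation on a curve, Cadoret--Tamagawa \cite[Theorem 1.1]{CT} prove that the Galois image at $t$ is open in the image of $\pi_1(T)$ for all but finitely many points $t$ of degree at most $D$.

At such a point, the connected algebraic Galois monodromy group $G_\ell$ contains $S$. By Deligne's theorem on absolute Hodge classes \cite{Del82}, $G_\ell\subset\MT$. Thus $S\subset\MT$, and the Hodge conjecture follows as above.

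The Mumford--Tate conjecture holds for the CM abelian variety $A$ \cite{Poh}, so $G_\ell$ surjects onto $\MT_A=\cG_A$. By Proposition \ref{prop:inv}, it also contains the kernel of $\cG\to\cG_A$. Hence $G_\ell=\MT=\cG$, which gives the Mumford--Tate and Tate conjectures at $\ell$. The Mumford--Tate conjecture for an abelian variety is independent of $\ell$ \cite[Theorem 4.3]{LP}, so both conjectures hold at every prime. \qed

\subsection{Proof of Theorem \ref{thm:ghc}}
We use the method of domination; see \cite{Abd}. Since $A=0$, Proposition \ref{prop:inv} and Theorem \ref{thm:mono} show that the complexified Hodge group of a very general $P=P_t$ equals $S$. Each $\det H(\rho)$ is of Tate type, so $H(\rho)$ has Hodge numbers $(d/2,d/2)$, where $d=\dim H(\rho)$.

By hypothesis, $S$ has only symplectic and special linear factors. Choose a Borel subgroup which stabilizes the Hodge filtration. Every fundamental representation then occurs in some $\bigwedge^jH(\rho)$ with $j\le d/2$, where its highest weight vector has type $(j,0)$. For the special linear factors we use both $\rho$ and $\rho^\vee$ here. Taking products of highest weight vectors, we see that every irreducible representation of $S$ embeds in $H^1(P,\C)^{\otimes j}$, where $j$ is the largest value of $p-q$ occurring in it.

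Let $W\subset H^w(P^N,\Q)$ be an irreducible Hodge substructure of level $j=w-2c$. Some irreducible constituent of $W_\C$ embeds in $H^1(P,\C)^{\otimes j}$. By semisimplicity, $W(c)$ is a direct summand of $H^j(P^j,\Q)$.

If $j=0$, then $W$ is algebraic by Theorem \ref{thm:main}. Otherwise, put $e=\dim P^j$, and let $Z\subset P^j$ be a smooth complete intersection of hyperplanes with $\dim Z=j$. The Gysin map $H^j(Z)\to H^{2e-j}(P^j)$ is surjective. By hard Lefschetz, $W$ is a quotient of its target, up to a Tate twist. The quotient map is induced by an algebraic correspondence, by Theorem \ref{thm:main}. Hence $W$ is the image of $H^j(Z)$ under a cycle of codimension $j+c$ on $Z\times P^N$. The projection of this cycle to $P^N$ has codimension at least $c$, and it supports $W$. \qed

\end{document}
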